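\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{The Abhyankar--Luengo theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abhyankar and Luengo showed that a special pencil in a two dimensional regular local ring restricts to a polynomial on each of its dicritical divisors. We extend this theorem to regular local rings of any dimension and any characteristic, and to any denominator with simple normal crossings. It is deduced from a structure theorem for the associated graded ring along a valuation, which we prove for all prime divisors of regular local rings and for all Abhyankar valuations of unramified regular local rings. We give applications to polynomial maps and to valuation semigroups.
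\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

Let $R$ be a two dimensional regular local ring and let $x$ be a regular parameter. An element $z$ of the quotient field of $R$ generates a special pencil if $x^mz\in R$ for some $m$. A prime divisor of $R$ is dicritical for $z$ if the residue of $z$ is transcendental over the residue field of $R$. The theorem of Abhyankar and Luengo \cite{AL} says that the residue field of a dicritical divisor of a special pencil can be written as $L(t)$ in such a way that the residue of $z$ lies in $L[t]$. The basic example is a polynomial in two variables, considered at a point of the line at infinity. This paper establishes the theorem for regular local rings of arbitrary dimension (Theorem \ref{ThmA}). No assumption is made on the characteristic or the residue field, and $R$ need not be excellent.

In dimension two, the theorem was simplified and generalized by Cossart and Matusinski \cite{CM}, and was studied further by Artal Bartolo, Luengo and Melle-Hern\'andez \cite{ALM}. There is a survey in \cite{HS}. Abhyankar and Heinzer began a theory of dicritical divisors in higher dimension in \cite{AH}, and Artal Bartolo and Veys \cite{AV} extended to all dimensions the existence theorem for functions with prescribed dicritical divisors. To our knowledge, the polynomiality theorem itself has been proven only in dimension two. In all dimensions one has Abhyankar's theorem \cite[Proposition 3]{Ab} that the residue field of a prime divisor is ruled, but the ruling obtained there need not make special functions polynomial.

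We work with the whole associated graded ring along the valuation. As in the geometric treatment of surfaces in \cite{CM}, we follow the total transform of the denominator through a sequence of quadratic transforms. The ruling comes from the last local ring of the sequence at which this transform has fewer components than the dimension. For Abhyankar valuations which are not prime divisors the sequence is infinite. For these we pass to the completion and use key polynomials, in the manner of MacLane \cite{ML}, Ohm \cite{O}, and Alexandru, Popescu and Zaharescu \cite{APZ}.

We now fix the terms used in the statements. Let $R$ be a Noetherian local domain of dimension $d$, with residue field $\kappa$ and quotient field $K$. Let $\nu$ be a valuation of $K$ which dominates $R$, with valuation ring $V_\nu$, residue field $\kappa_\nu$ and value group $\Gamma_\nu$. By \cite[Theorem 1]{Ab},
\begin{equation}\label{eqAb}
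\dim_{\QQ}(\Gamma_\nu\otimes\QQ)+\trdeg_\kappa\kappa_\nu\le d.
\end{equation}
The valuation is Abhyankar if this is an equality, and in that case $\Gamma_\nu$ is finitely generated. It is a prime divisor of $R$ if $\trdeg_\kappa\kappa_\nu=d-1$. A prime divisor is Abhyankar, and we identify its value group with $\ZZ$. Associated graded rings, monomial valuations and unramified rings are defined in Section \ref{SecNot}. All five theorems of this introduction are proven in Section \ref{SecProofs}.

\begin{Theorem}\label{ThmA}
Suppose that $R$ is a regular local ring of dimension $d\ge 2$, that $x_1,\ldots,x_r$ is part of a regular system of parameters, with $1\le r\le d$, and that $\nu$ is a prime divisor of $R$. Let $A$ be the image in $\kappa_\nu$ of $R[1/(x_1\cdots x_r)]\cap V_\nu$. Then exactly one of the following holds.
\begin{enumerate}
\item[1)] There exist a field $L$ with $\kappa\subset L\subset\kappa_\nu$ and an element $t$ which is transcendental over $L$, such that
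$$
\kappa_\nu=L(t)\quad\mbox{and}\quad A\subset L[t].
$$
Moreover, $L[t]$ is the localization of $A$ at the nonzero elements of $A\cap L$.
\item[2)] We have $r=d$, the valuation $\nu$ is monomial in $x_1,\ldots,x_d$, and $A$ is a Laurent polynomial ring in $d-1$ variables over $\kappa$ with quotient field $\kappa_\nu$.
\end{enumerate}
\end{Theorem}

In particular, 1) holds whenever $r<d$. When $d=2$ and $r=1$, the field $L$ is algebraic over $\kappa$ and we recover the theorem of Abhyankar and Luengo. Example \ref{ExSharp} shows that $L$ can be the function field of any hypersurface of dimension $d-2$.

We call a graded domain $B$ {\it cylindrical} if there is a multiplicative set $U$ of nonzero homogeneous elements of $B$ such that
\begin{equation}\label{eqCyl}
U^{-1}B=G[T],
\end{equation}
where $G$ is a graded field and $T$ is homogeneous and transcendental over $G$. We then also say that $B$ is cylindrical over $G$.

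\begin{Theorem}\label{ThmB}
Suppose that $\nu$ is an Abhyankar valuation dominating a regular local ring $R$ of positive dimension. Suppose that $R$ is unramified, or that the rank 1 coarsening of $\nu$ is discrete. Then $\gr_\nu(R)$ is cylindrical.
\end{Theorem}

This applies to every Abhyankar valuation if $R$ contains a field, and to every prime divisor if $R$ is arbitrary. The ring $\gr_\nu(R)$ is not assumed to be finitely generated. Because of this, we cannot clear denominators in (\ref{eqCyl}) to obtain an additive group action on $\gr_\nu(R)$ itself. Such an action is provided by the next theorem, which also bounds the degrees of the polynomials in Theorem \ref{ThmA}.

\begin{Theorem}\label{ThmC}
Suppose that $R$ is a regular local ring with regular parameters $x_1,\ldots,x_d$, where $d\ge 2$. Suppose that $R$ contains a field or that $x_1$ is the characteristic of $\kappa$. Let $\nu$ be a rank 1 Abhyankar valuation dominating $R$.
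\begin{enumerate}
\item[1)] There is a nontrivial homogeneous action of the additive group on the $\kappa$-algebra $\gr_\nu(R)$ which fixes $\ini_\nu(x_1),\ldots,\ini_\nu(x_{d-1})$.
\item[2)] Suppose that $\nu$ is a prime divisor. Then $L$ and $t$ in Theorem \ref{ThmA}, for $r=d-1$, can be chosen so that whenever $f\in R$ and $z=f/(x_1^{a_1}\cdots x_{d-1}^{a_{d-1}})$ has value zero, the degree in $t$ of the residue of $z$ is at most the length of $R/(f,x_1,\ldots,x_{d-1})$.
\end{enumerate}
\end{Theorem}

The action is the leading form of a translation. Taking leading forms of additive group actions is a known technique; see Derksen, Hadas and Makar-Limanov \cite{DHM}. The Abhyankar condition ensures that the leading form exists and is nontrivial. For ramified rings, we do not prove Theorem \ref{ThmC}, and we prove Theorem \ref{ThmB} only under the stated discreteness assumption.

\subsection{Polynomial maps}
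Jelonek \cite{J} showed that the set of points where a dominant complex polynomial map ${\mathbb C}^n\rightarrow{\mathbb C}^n$ is not proper is empty or is a uniruled hypersurface. A generically finite polynomial map factors through a birational morphism to a normal affine variety $Y$, namely the normalization of the closure of the image in the function field of the source. On $Y$ we obtain a birational parametrization by affine lines, over any field.

\begin{Theorem}\label{ThmD}
Suppose that $F:{\mathbb A}^n_k\rightarrow Y$ is a birational morphism to a normal affine variety over a field $k$, with $n\ge 2$. Let $D\subset Y$ be an irreducible divisor whose generic point is not in the image of $F$. Then there exist a $k$-variety $W$ and a birational morphism $W\times{\mathbb A}^1_k\rightarrow D$.
\end{Theorem}

\subsection{Valuation semigroups}
Let $S^R(\nu)=\{\nu(f)\mid 0\ne f\in R\}$. The semigroups which occur on two dimensional regular local rings were determined by Spivakovsky \cite{Sp} and by Cutkosky and Vinh \cite{CV}. In higher dimension there are bounds on their growth (\cite{CT}, \cite{CDK}) and constructions of examples (\cite{Ka}). We obtain a necessary condition of a different kind when the rational rank is maximal.

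\begin{Theorem}\label{ThmE}
Suppose that $R$ is an unramified regular local ring of dimension $d\ge 2$ and that $\nu$ is a valuation of rational rank $d$ dominating $R$. Let $S=S^R(\nu)$.
\begin{enumerate}
\item[1)] There is a homomorphism $\ell:\Gamma_\nu\rightarrow\ZZ$ such that $\ell(S)=\NN$ and $S\cap\ker\ell$ generates the group $\ker\ell$.
\item[2)] Suppose that $\nu$ has rank 1. Then we can choose $\ell$, together with $e\in\Gamma_\nu$ satisfying $\ell(e)=1$, so that $s-ie\in S$ whenever $s\in S$, $0\le i\le \ell(s)$ and $\binom{\ell(s)}{i}\ne 0$ in $\kappa$. In particular, $s\mapsto s-\ell(s)e$ retracts $S$ onto $S\cap\ker\ell$.
\end{enumerate}
\end{Theorem}

Thus the cone spanned by $S$ always has a rational facet, and $-e$ is the analogue for $S$ of a root in the sense of Demazure \cite{De}. For example, $S$ cannot be isomorphic to $(\NN\setminus\{1\})^d$, or, if $d\ge3$, to the semigroup of lattice points of a circular cone in $\RR^d$.

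\section{Notation}\label{SecNot}

The set $\NN$ includes zero. A variety is an integral separated scheme of finite type over a field. We write $m_R$ for the maximal ideal of a local ring $R$. A regular local ring is unramified if it contains a field, or if its residue characteristic is not in $m_R^2$.

Let $\nu$ be a valuation of a field $K$ and let $A$ be a subring of $K$. The associated graded ring of $A$ along $\nu$ is the domain
$$
\gr_\nu(A)=\bigoplus_{\gamma\in\Gamma_\nu}\{f\in A\mid\nu(f)\ge\gamma\}/\{f\in A\mid\nu(f)>\gamma\}\subset\gr_\nu(K).
$$
The class of $0\ne f\in A$ in degree $\nu(f)$ is its initial form $\ini_\nu(f)$. The part of degree zero of $\gr_\nu(A)$ is the image of $A\cap V_\nu$ in $\kappa_\nu$. If $U\subset A\setminus\{0\}$ is a multiplicative set, then
\begin{equation}\label{eqLoc}
\gr_\nu(U^{-1}A)=\ini_\nu(U)^{-1}\gr_\nu(A).
\end{equation}

A graded field is a graded domain whose nonzero homogeneous elements are units. The graded quotient field of a graded domain is obtained by inverting all nonzero homogeneous elements. If $K$ is the quotient field of $A$, then $\gr_\nu(K)$ is the graded quotient field of $\gr_\nu(A)$. All localizations of graded rings will be at homogeneous elements. If a localization of $B$ is cylindrical over $G$, then so is $B$. In (\ref{eqCyl}), the set $U$ and the units of $B$ lie in $G$, since they are units of $G[T]$.

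Algebraic dependence and transcendence degree for domains refer to their quotient fields. Let $G$ be a graded field whose part $G_0$ of degree zero contains a field $\kappa$, and let $\Gamma_G$ be its group of degrees. Homogeneous elements whose degrees form a basis of $\Gamma_G\otimes\QQ$ are a transcendence basis of $G$ over $G_0$, so
$$
\trdeg_\kappa G=\dim_\QQ(\Gamma_G\otimes\QQ)+\trdeg_\kappa G_0.
$$
Thus (\ref{eqAb}) says that $\trdeg_\kappa\gr_\nu(K)\le d$. If $K'$ is a subfield of $K$, then the terms of least value in an algebraic relation over $K'$ give a relation between initial forms. Hence
\begin{equation}\label{eqExt}
\trdeg_{\gr_\nu(K')}\gr_\nu(K)\le\trdeg_{K'}K.
\end{equation}

Suppose that $\nu$ has rank 1 and dominates a regular local ring $R$ with residue field $\kappa$. We say that $\nu$ is monomial in a regular system of parameters $z_1,\ldots,z_n$ if the $\ini_\nu(z_i)$ are algebraically independent over $\kappa$. In this case
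\begin{equation}\label{eqMon}
\gr_\nu(R)=\kappa[\ini_\nu(z_1),\ldots,\ini_\nu(z_n)].
\end{equation}
To see this, let $0\ne f\in R$ and choose $N$ with $N\nu(m_R)>\nu(f)$. Modulo $m_R^N$, the element $f$ is a finite sum of distinct monomials in the $z_i$ with unit coefficients. The initial forms of the terms of least value cannot cancel, so their sum is $\ini_\nu(f)$.

An action of the additive group on a $\kappa$-algebra $B$ is given by its coaction $\Phi:B\rightarrow B[\tau]$. It is homogeneous if $\Phi$ is graded for some choice of the degree of $\tau$.

\section{Prime divisors}\label{SecPrime}

\subsection{Transforms of a boundary}

\begin{Definition}
A boundary of a regular local ring $R$ is a subset $E$ of a regular system of parameters. We write $R_E$ for the ring obtained from $R$ by inverting the elements of $E$. The pair $(R,E)$ is a corner if $E$ has $\dim R$ elements, and is free otherwise.
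\end{Definition}

Suppose that $\dim R\ge 2$, that $E$ is a boundary of $R$, and that $\nu$ is a rank 1 valuation dominating $R$. Extend $E$ to a regular system of parameters $Z$, and choose $z\in Z$ of least value. The quadratic transform $R'$ of $R$ along $\nu$ is the localization of $R[m_R/z]$ at the center of $\nu$. It is a regular local ring, and
\begin{equation}\label{eqExc}
R[m_R/z]/(z)=\kappa[\,w/z\mid w\in Z\setminus\{z\}\,]
\end{equation}
is a polynomial ring. Set
$$
I=\{x\in E\mid\nu(x)>\nu(z)\}\quad\mbox{and}\quad E'=\{z\}\cup\{x/z\mid x\in I\}.
$$
We call $(R',E')$ a transform of $(R,E)$ along $\nu$.

\begin{Lemma}\label{LemTrans}
With this notation, the following hold.
\begin{enumerate}
\item[1)] $E'$ is a boundary of $R'$, and $R'_{E'}$ is a localization of $R_E$.
\item[2)] If $(R',E')$ is a corner and $\nu$ is monomial in $E'$, then $\nu$ is monomial in $Z$.
\end{enumerate}
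\end{Lemma}

\begin{proof}
Let $J=Z\setminus(I\cup\{z\})$ and let $\mathfrak p$ be the ideal of $R[m_R/z]$ generated by $E'$. By (\ref{eqExc}),
\begin{equation}\label{eqStr}
R[m_R/z]/\mathfrak p=\kappa[\,w/z\mid w\in J\,]
\end{equation}
is a polynomial ring. The elements of $E'$ have positive value, and they form a regular sequence in $R'$ by (\ref{eqExc}). The quotient $R'/\mathfrak pR'$ is regular, so $E'$ is a boundary.

Each $x\in E$ is the product of $z$ and $x/z$, and $x/z$ is a unit of $R'$ or an element of $E'$. Thus $R_E\subset R'_{E'}$. Since $z\in E'$, the ring $R'_{E'}$ is a localization of $R[m_R/z][1/z]=R[1/z]$. It is therefore a localization of $R$, and so of $R_E$. This proves 1).

Now assume the hypotheses of 2). Then $\mathfrak pR'=m_{R'}$, so the prime ideal $\mathfrak p$ is the center of $\nu$. By (\ref{eqStr}), the $w/z$ with $w\in J$ are units of $R'$ whose residues are algebraically independent over $\kappa$. The initial forms of the elements of $E'$ are algebraically independent over $R'/m_{R'}$. Hence $\ini_\nu(z)$ and the $\ini_\nu(w/z)$, for $w\in Z\setminus\{z\}$, are algebraically independent over $\kappa$. The same is then true of the $\ini_\nu(w)$, for $w\in Z$.
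\end{proof}

\subsection{The last free transform}
We will use the following theorem \cite[Proposition 3]{Ab}. If $\nu$ is a prime divisor of a regular local ring $R$ of dimension at least two, then its sequence of quadratic transforms along $\nu$ is finite. That is, it has the form
\begin{equation}\label{eqSeq}
R=R_0\rightarrow R_1\rightarrow\cdots\rightarrow R_N=V_\nu,
\end{equation}
where $N\ge1$ and $\dim R_i\ge 2$ for $i<N$.

\begin{Proposition}\label{PropPrime}
Suppose that $R$ is a regular local ring of dimension at least two, that $E$ is a boundary of $R$ and that $\nu$ is a prime divisor of $R$. Then either $(R,E)$ is a corner and $\nu$ is monomial in $E$, or $\gr_\nu(R_E)$ is cylindrical.
\end{Proposition}

\begin{proof}
Starting with $E_0=E$, take successive transforms $(R_i,E_i)$ along (\ref{eqSeq}). Let $Z_i\supset E_i$ be the regular system of parameters used at step $i$. The boundary $E_N$ is not empty and $\dim R_N=1$. Thus $(R_N,E_N)$ is a corner, and $\nu$ is monomial in $E_N$, which consists of a uniformizer.

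If $(R_i,E_i)$ is a corner, then $Z_i=E_i$. So if every $(R_i,E_i)$ is a corner, descending induction with 2) of Lemma \ref{LemTrans} shows that $\nu$ is monomial in $E$.

Otherwise, let $j<N$ be the largest index such that $(R_j,E_j)$ is free. The same induction shows that $\nu$ is monomial in $Z_j$. Let $X_1,\ldots,X_s$ be the initial forms of the elements of $E_j$, and let $Y_1,\ldots,Y_m$ be those of the other elements of $Z_j$. We have $m\ge 1$. Let $\kappa_j$ be the residue field of $R_j$. By (\ref{eqMon}) and (\ref{eqLoc}),
\begin{equation}\label{eqFree}
\gr_\nu\big((R_j)_{E_j}\big)=\kappa_j[X_1^{\pm1},\ldots,X_s^{\pm1},Y_1,\ldots,Y_m].
\end{equation}
This ring is cylindrical over the graded quotient field of
$$
\kappa_j[X_1,\ldots,X_s,Y_1,\ldots,Y_{m-1}],
$$
with $T=Y_m$. By 1) of Lemma \ref{LemTrans}, $(R_j)_{E_j}$ is a localization of $R_E$. By (\ref{eqLoc}), the ring (\ref{eqFree}) is a localization of $\gr_\nu(R_E)$, which is therefore cylindrical.
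\end{proof}

\section{Abhyankar valuations}\label{SecAbh}

\subsection{Refining a valuation}
Let $\nu$ be a valuation of a field $K$. A coarsening $\nu'$ of $\nu$ is the composition of $\nu$ with the quotient of $\Gamma_\nu$ by an isolated subgroup. We allow $\nu'$ to be trivial, in which case $\gr_{\nu'}(A)=A$ for every subring $A$.

If $\ini_{\nu'}(f)=\ini_{\nu'}(g)$, then $\ini_\nu(f)=\ini_\nu(g)$. Thus $\nu(a)$ and $\ini_\nu(a)$ are defined for every nonzero homogeneous $a\in\gr_{\nu'}(K)$, and $\ini_\nu$ is multiplicative. Lifting to $K$ gives the following rule.
\begin{enumerate}
\item[$(*)$] Let $a_1,\ldots,a_n\in\gr_{\nu'}(K)$ be nonzero and homogeneous of the same degree. If the sum of the $\ini_\nu(a_i)$, over those $i$ for which $\nu(a_i)$ is least, is nonzero, then it equals $\ini_\nu(\sum a_i)$.
\end{enumerate}
For a graded subring $B$ of $\gr_{\nu'}(K)$, let $\gr_\nu(B)$ be the subring of $\gr_\nu(K)$ generated by the $\ini_\nu(a)$, with $a\in B$ nonzero and homogeneous. By $(*)$, these are all of its nonzero homogeneous elements. This construction commutes with localization and takes graded fields to graded fields. For a subring $A$ of $K$, we have $\gr_\nu(\gr_{\nu'}(A))=\gr_\nu(A)$.

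The proof of the next lemma is MacLane's expansion in a key polynomial \cite{ML}, carried out over a graded field.

\begin{Lemma}\label{LemKey}
Suppose that $A$ is a domain with quotient field $K$, and that $\gr_{\nu'}(A)$ is cylindrical over $G'$. Suppose that $\gr_\nu(K)$ is not algebraic over $\gr_\nu(G')$. Then $\gr_\nu(A)$ is cylindrical over a graded field $G$ which contains $\gr_\nu(G')$ and is algebraic over it.
\end{Lemma}

\begin{proof}
Let $B=G'[T']$ be a localization of $\gr_{\nu'}(A)$. Then $\gr_\nu(B)$ is a localization of $\gr_\nu(A)$, and its graded quotient field is $\gr_\nu(K)$. So there is a homogeneous $\varphi\in B$ such that $T=\ini_\nu(\varphi)$ is transcendental over $\gr_\nu(G')$. Choose $\varphi$ so that its degree $n$ in $T'$ is as small as possible. Then $n\ge 1$.

Let $C$ be the subring of $\gr_\nu(B)$ generated by the $\ini_\nu(a)$, where $a\in B$ is nonzero, homogeneous and of degree less than $n$ in $T'$. Let $G$ be the graded quotient field of $C$. It contains $\gr_\nu(G')$, and is algebraic over it by the choice of $n$. In particular, $T$ is transcendental over $G$.

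The leading coefficient of $\varphi$ is a homogeneous element of $G'$, so it is a unit. By repeated division, each nonzero homogeneous $a\in B$ has an expansion $a=\sum a_i\varphi^i$, where the $a_i$ have degree less than $n$ in $T'$ and the nonzero terms $a_i\varphi^i$ are homogeneous of the same degree as $a$. Their initial forms $\ini_\nu(a_i)T^i$ cannot cancel. By $(*)$, $\ini_\nu(a)\in C[T]$. Thus $\gr_\nu(B)=C[T]$, and $G[T]$ is a localization of this ring.
\end{proof}

\subsection{Passing to a polynomial ring}\label{SubPoly}
In this subsection and the next, $R$, $x_1,\ldots,x_d$ and $\nu$ satisfy the hypotheses of Theorem \ref{ThmC}. We regard $\Gamma_\nu$ as a subgroup of $\RR$, and put $y=x_d$. By the Cohen structure theorem \cite[Theorem 29.7]{Mat},
$$
\hat R=\Lambda[[y]],
$$
where $\Lambda$ is a complete regular local ring with regular parameters $x_1,\ldots,x_{d-1}$ and residue field $\kappa$. Explicitly, $\Lambda$ is the power series ring in $x_1,\ldots,x_{d-1}$ over a coefficient field, or in $x_2,\ldots,x_{d-1}$ over a coefficient ring. Let $P=\Lambda[y]$ and let $M$ be the quotient field of $\Lambda$.

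\begin{Lemma}\label{LemComp}
There exist a valuation $\omega$ of $M(y)$ which dominates $P_{(m_\Lambda,y)}$ and an isomorphism of graded $\kappa$-algebras $\gr_\nu(R)\cong\gr_\omega(P)$ with the following property. If $0\ne f\in R$ and $f'\in P$ is sufficiently close to $f$ in $\hat R$, then $\ini_\nu(f)$ corresponds to $\ini_\omega(f')$.
\end{Lemma}

\begin{proof}
Since $\nu$ has rank 1, $\nu(m_R^n)$ tends to infinity with $n$. So for a Cauchy sequence $\{f_n\}$ in $R$, the values $\nu(f_n)$ are eventually constant or tend to infinity. Their limit defines a function $\omega:\hat R\rightarrow\RR\cup\{\infty\}$. It satisfies the axioms of a valuation, except that it may be infinite on a nonzero prime ideal. We have $\omega\ge n\nu(m_R)$ on $m_R^n\hat R$.

It follows that an element of $\hat R$ of finite value has the same initial form as every element sufficiently close to it. The subrings $R$ and $P$ are both dense in $\hat R$, so they have the same associated graded ring.

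Let $Q$ be the prime ideal of elements of $P$ of infinite value. Then $\omega$ induces a valuation which dominates $(P/Q)_{(m_\Lambda,y)}$, and whose associated graded ring has transcendence degree $d$ over $\kappa$. By (\ref{eqAb}), this local ring has dimension at least $d$. Since $P_{(m_\Lambda,y)}$ is a domain of dimension $d$, we have $Q=0$.
\end{proof}

From now on we identify $\gr_\nu(R)$ with $\gr_\omega(P)$. By (\ref{eqAb}) for $\Lambda$,
\begin{equation}\label{eqM}
\trdeg_\kappa\gr_\omega(M)\le d-1.
\end{equation}
We may therefore apply Lemma \ref{LemKey} to $P$ and the trivial coarsening of $\omega$, with $G'=M$ and $T'=y$. We obtain
\begin{equation}\label{eqGT}
U^{-1}\gr_\nu(R)=G[T],
\end{equation}
where $G$ contains $\gr_\omega(M)$ and is algebraic over it. In particular, $G$ contains $\ini_\nu(x_i)$ for $i<d$.

\subsection{Translations}\label{SubTrans}
Let $\overline M$ be an algebraic closure of $M$, and extend $\omega$ to $\overline M(y)$. Set $H=\gr_\omega(\overline M)$, which is algebraic over $\gr_\omega(M)$ by (\ref{eqExt}). By (\ref{eqM}), the initial form of some element of $P$ is transcendental over $H$. Factoring this element, we find $\alpha\in\overline M$ such that
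$$
Y=\ini_\omega(y-\alpha)
$$
is transcendental over $H$. Let $\rho=\omega(y-\alpha)$. Then, as in \cite{APZ},
\begin{equation}\label{eqGauss}
\omega\Big(\sum a_i(y-\alpha)^i\Big)=\min\{\omega(a_i)+i\rho\}\quad\mbox{for }a_i\in\overline M,
\end{equation}
and $\gr_\omega(\overline M[y])=H[Y]$. The elements of $U$ lie in $H[Y]$ and are algebraic over $H$, so they lie in $H$. Hence $G[T]\subset H[Y]$. It follows that $G\subset H$ and that $T$ has positive degree in $Y$.

Give $\tau$ the degree $\rho$, and let $\Phi:H[Y]\rightarrow H[Y][\tau]$ be the $H$-algebra homomorphism such that $\Phi(Y)=Y+\tau$. It defines a homogeneous action of the additive group on $H[Y]$.

\begin{Lemma}\label{LemAct}
We have $\Phi(\gr_\nu(R))\subset\gr_\nu(R)[\tau]$ and $\Phi(G[T])\subset G[T][\tau]$.
\end{Lemma}

\begin{proof}
Define the Hasse derivatives of $f\in\overline M[y]$ by $f(y+\tau)=\sum(\partial_jf)\tau^j$. They map $P$ into $P$. Let $0\ne f=\sum a_i(y-\alpha)^i\in P$ have value $\gamma$. By (\ref{eqGauss}),
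$$
\partial_jf=\sum_i\binom ij a_i(y-\alpha)^{i-j}
$$
has value at least $\gamma-j\rho$, and its class in degree $\gamma-j\rho$ is
$$
\sum_{\omega(a_i)+i\rho=\gamma}\binom ij\ini_\omega(a_i)Y^{i-j}.
$$
This class belongs to $\gr_\omega(P)$, and it is the coefficient of $\tau^j$ in $\Phi(\ini_\omega(f))$. This proves the first inclusion. The second follows from (\ref{eqGT}), since $\Phi$ fixes $U$.
\end{proof}

\begin{Lemma}\label{LemDeg}
Suppose that $0\ne f\in R$ and that $R/(f,x_1,\ldots,x_{d-1})$ has finite length $\mu$. Then $\ini_\nu(f)\in G[T]$ has degree at most $\mu$ in $T$.
\end{Lemma}

\begin{proof}
Choose $f'=\sum b_iy^i\in P$ so close to $f$ that it has the same initial form, and the same order $\mu$ modulo $m_\Lambda\hat R$. Then $\omega(b_i)\ge0$ for all $i$, and $\mu$ is the least index such that $\omega(b_\mu)=0$. By the Newton polygon, $f'$ has exactly $\mu$ roots of positive value in $\overline M$, counted with multiplicity.

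Let $\beta$ be a root of $f'$. By (\ref{eqGauss}), $\ini_\omega(y-\beta)$ has degree at most one in $Y$, and if the degree is one then $\omega(y-\beta)=\rho$. Also by (\ref{eqGauss}), $\rho\ge\omega(y)>0$. So the degree can be one only if $\omega(\beta)>0$. Thus $\ini_\omega(f')$ has degree at most $\mu$ in $Y$. Since $G\subset H$ and $T$ has positive degree in $Y$, the lemma follows.
\end{proof}

\subsection{Arbitrary rank}

\begin{Lemma}\label{LemRank}
Suppose that $\nu$ is an Abhyankar valuation dominating a regular local ring $R$. Let $\nu'$ be a nontrivial coarsening of $\nu$, with center $\mathfrak p$ on $R$. Then $\nu'$ is an Abhyankar valuation of $R_{\mathfrak p}$. If $\gr_{\nu'}(R_{\mathfrak p})$ is cylindrical, then so is $\gr_\nu(R)$.
\end{Lemma}

\begin{proof}
Let $d=\dim R$ and let $\kappa'$ be the residue field of $R_{\mathfrak p}$. Suppose that $G'$ is a graded subfield of $\gr_{\nu'}(K)$ which contains $\kappa'$. We claim that
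\begin{equation}\label{eqRank}
\trdeg_\kappa\gr_\nu(G')\le\trdeg_{\kappa'}G'+\dim R/\mathfrak p.
\end{equation}
The valuation induced by $\nu$ on $\kappa_{\nu'}$ dominates $R/\mathfrak p$. So (\ref{eqAb}) and (\ref{eqExt}) give (\ref{eqRank}) with $G'_0$ in place of $G'$. Choose homogeneous elements of $G'$ whose degrees form a basis of $\Gamma_{G'}\otimes\QQ$. Every nonzero homogeneous element of $G'$ has a power which is a Laurent monomial in these elements with a coefficient in $G'_0$. Hence the transcendence degree of $\gr_\nu(G')$ over $\gr_\nu(G_0')$ is at most $\dim_\QQ(\Gamma_{G'}\otimes\QQ)$, and the claim follows.

Taking $G'=\gr_{\nu'}(K)$ in (\ref{eqRank}) gives
$$
\trdeg_{\kappa'}\gr_{\nu'}(K)\ge d-\dim R/\mathfrak p=\dim R_{\mathfrak p},
$$
so $\nu'$ is Abhyankar. Now suppose that $\gr_{\nu'}(R_{\mathfrak p})$ is cylindrical over $G'$. Then $\kappa'\subset G'$ and $\trdeg_{\kappa'}G'=\dim R_{\mathfrak p}-1$. By (\ref{eqRank}), $\trdeg_\kappa\gr_\nu(G')\le d-1$. Lemma \ref{LemKey} shows that $\gr_\nu(R_{\mathfrak p})$ is cylindrical. By (\ref{eqLoc}), so is $\gr_\nu(R)$.
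\end{proof}

\section{Polynomiality along a prime divisor and its consequences}\label{SecProofs}

We now prove the theorems of the introduction, and then give two examples.

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{ThmA}:} Let $E=\{x_1,\ldots,x_r\}$ and $X_i=\ini_\nu(x_i)$. The ring $A$ is the part of degree zero of $\gr_\nu(R_E)$. Let $c=\nu(x_1)>0$. If $a,b\in\gr_\nu(R_E)$ are nonzero and homogeneous of the same degree $\gamma$, then
\begin{equation}\label{eqZero}
\frac ab=\frac{ab^{c-1}X_1^{-\gamma}}{b^cX_1^{-\gamma}}
\end{equation}
is a quotient of elements of $A$. Thus $\kappa_\nu$ is the quotient field of $A$.

Suppose that $r=d$ and that $\nu$ is monomial in $E$. Then $\gr_\nu(R_E)=\kappa[X_1^{\pm1},\ldots,X_d^{\pm1}]$. The monomials of degree zero form a free abelian group of rank $d-1$, so 2) holds. In this case 1) fails. Indeed, $A$ is generated by its units, so an inclusion $A\subset L[t]$ would give $\kappa_\nu\subset L$.

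In all other cases, Proposition \ref{PropPrime} gives $U^{-1}\gr_\nu(R_E)=G[T]$. The graded field $G$ contains $\kappa$ and the unit $X_1$, so $\Gamma_G$ has finite index in $\ZZ$. Let $n$ be the order of $\deg T$ in $\ZZ/\Gamma_G$, and choose a nonzero $g\in G$ which is homogeneous of degree $n\deg T$. Set
\begin{equation}\label{eqt}
L=G_0\quad\mbox{and}\quad t=T^n/g.
\end{equation}
A term $hT^i$, with $0\ne h\in G$ homogeneous, can have degree zero only if $n$ divides $i$, and it then lies in $Lt^{i/n}$. Thus the part of degree zero of $G[T]$ is the polynomial ring $L[t]$. We have $A\subset L[t]\subset\kappa_\nu$, and so $\kappa_\nu=L(t)$.

Finally, a nonzero element of $L[t]$ has the form $a/b$, where $a\in\gr_\nu(R_E)$ and $b\in U\subset G$ are homogeneous of the same degree. The denominator on the right of (\ref{eqZero}) then lies in $A\cap L$. This gives the last assertion of 1).

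\vskip .2truein
\noindent{\bf Proof of Theorem \ref{ThmB}:} A localization $R_{\mathfrak p}$ of an unramified regular local ring is unramified. This is clear if $R$ contains a field. Otherwise, let $p$ be the residue characteristic. If $p\notin\mathfrak p$ then $R_{\mathfrak p}$ contains $\QQ$, and if $p\in\mathfrak p$ then $R_{\mathfrak p}/pR_{\mathfrak p}$ is regular, so that $p$ is a regular parameter. By Lemma \ref{LemRank}, we may thus assume that $\nu$ has rank 1.

If $\dim R=1$, then $\gr_\nu(R)$ is a polynomial ring in one variable over $\kappa$. Suppose that $\dim R\ge 2$. If $\nu$ is discrete, then it is a prime divisor, and we apply Proposition \ref{PropPrime} with $E$ empty. If $R$ is unramified, then it has regular parameters as in Theorem \ref{ThmC}, and the conclusion is (\ref{eqGT}).

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{ThmC}:} By Lemma \ref{LemAct}, the action $\Phi$ restricts to $\gr_\nu(R)$. It fixes $G$, which contains $U$ and the $\ini_\nu(x_i)$ with $i<d$. It does not fix $T$, which has positive degree in $Y$. By (\ref{eqGT}), it is nontrivial on $\gr_\nu(R)$. This proves 1).

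For 2), let $E=\{x_1,\ldots,x_{d-1}\}$. The ring $G[T]$ of (\ref{eqGT}) is a localization of $\gr_\nu(R_E)$, so we may use it to define $L$ and $t$ by (\ref{eqt}). The residue of $z$ is the product of $\ini_\nu(f)$ and a unit of $G$. Its degree in $t$ is at most its degree in $T$, and Lemma \ref{LemDeg} gives the bound.

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{ThmD}:} Let $k[z]$ be the coordinate ring of ${\mathbb A}^n_k$ and let $\nu$ be the valuation with valuation ring ${\mathcal O}_{Y,D}$. Then $k[Y]\subset k[z]\cap V_\nu$, and the image of $k[Y]$ in $\kappa_\nu=k(D)$ is $k[D]$.

Let $\xi$ be the center of $\nu$ on ${\mathbb P}^n_k$. If $\xi$ were in ${\mathbb A}^n_k$, then $F(\xi)$ would be the generic point of $D$. Thus $\xi$ lies on the hyperplane at infinity. It is not the generic point of this hyperplane, since then $k[z]\cap V_\nu=k$, while $\dim D\ge1$. So $R={\mathcal O}_{{\mathbb P}^n_k,\xi}$ is a regular local ring of dimension $d\ge2$. Its residue field has transcendence degree $n-d$ over $k$, and $\kappa_\nu$ has transcendence degree $n-1$. Hence $\nu$ is a prime divisor of $R$.

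Let $x_1$ be a local equation of the hyperplane at infinity. Then $k[z]\subset R[1/x_1]$. By Theorem \ref{ThmA} with $r=1$, we have $k(D)=L(t)$ and $k[D]\subset L[t]$. The field $L$ is finitely generated over $k$, and $k[D]$ is a finitely generated $k$-algebra. So there is a finitely generated $k$-algebra $B$ with quotient field $L$ such that $k[D]\subset B[t]$. Take $W={\rm Spec}(B)$.

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{ThmE}:} The valuation $\nu$ is Abhyankar, so Theorem \ref{ThmB} gives $U^{-1}\gr_\nu(R)=G[T]$. If $\nu$ has rank 1, we use the presentation (\ref{eqGT}). Since $\trdeg_\kappa G=d-1$, the group $\Gamma_G$ has rational rank at most $d-1$. The group $\Gamma_\nu=\Gamma_G+\ZZ\deg T$ has rational rank $d$, so this sum is direct. Define $\ell$ by $\ell(\Gamma_G)=0$ and $\ell(\deg T)=1$.

The nonzero homogeneous elements of $G[T]$ have the form $gT^n$, with $g\in G$ homogeneous and $n\in\NN$. Thus $\ell(S)\subset\NN$. There is $u\in U$ such that $uT\in\gr_\nu(R)$, so $1\in\ell(S)$. Every nonzero homogeneous element of $G$ is a quotient $a/u$ with $u\in U$ and $a\in\gr_\nu(R)\cap G$. So $S\cap\ker\ell$ generates $\Gamma_G$. This proves 1).

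Suppose that $\nu$ has rank 1, and use the notation of Subsection \ref{SubTrans}. By (\ref{eqM}), $\Gamma_H$ has rational rank at most $d-1$, while $\Gamma_\nu\subset\Gamma_H+\ZZ\rho$. Thus no nonzero multiple of $\rho$ lies in $\Gamma_H$. Since $T$ is homogeneous, we have $T=cY^q$ for some homogeneous $c\in H$ and some $q\ge1$.

By Lemma \ref{LemAct}, the coefficients of $\Phi(T)=c(Y+\tau)^q$ lie in $G[cY^q]$. Therefore $c\in G$ and $\binom qi=0$ in $\kappa$ for $0<i<q$. That is,
$$
\Phi(T)=T+c\tau^q.
$$
Set $e=\deg T-\deg c$, so that $\ell(e)=1$. Let $s\in S$ and $n=\ell(s)$, and choose a nonzero element $gT^n\in\gr_\nu(R)$ of degree $s$. The coefficient of $\tau^{qi}$ in $\Phi(gT^n)$ is $\binom ni gc^iT^{n-i}$. It belongs to $\gr_\nu(R)$ by Lemma \ref{LemAct}. If $\binom ni\ne0$ in $\kappa$, it is nonzero of degree $s-ie$. This proves 2).

\vskip .2truein

\begin{Example}\label{ExSharp}
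{\rm Let $\kappa$ be a field, let $g\in\kappa[u_2,\ldots,u_d]$ be irreducible, and let $B=\kappa[u_2,\ldots,u_d]/(g)$. Set $x_i=x_1u_i$ for $i\ge2$, and let $R=\kappa[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$. The order valuation $\nu$ of the two dimensional regular local ring $\kappa[x_1,u_2,\ldots,u_d]_{(x_1,g)}$ is a prime divisor of $R$.

The ring $R[1/x_1]$ is a localization of $\kappa[x_1^{\pm1},u_2,\ldots,u_d]$ at elements whose initial forms lie in $\kappa$. Hence
$$
\gr_\nu(R[1/x_1])=B[\ini_\nu(x_1)^{\pm1},\ini_\nu(g)].
$$
In Theorem \ref{ThmA} with $r=1$, we thus have $A=B[t]$, where $t$ is the residue of $g/x_1$. So every polynomial with coefficients in the coordinate ring of an affine hypersurface is the residue of a special function.}
\end{Example}

\begin{Example}
{\rm The Abhyankar hypothesis cannot be removed from Theorem \ref{ThmB}. There are valuations dominating $R={\mathbb C}[x,y]_{(x,y)}$ with residue field ${\mathbb C}$, whose value group is a noncyclic subgroup of $\QQ$ (see \cite{Sp}). For such a valuation, $\gr_\nu(R)$ has transcendence degree one over ${\mathbb C}$. If it had a localization $G[T]$, then $G$ would be algebraic over ${\mathbb C}$, and the value group would be generated by $\deg T$.}
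\end{Example}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem{AH} S. S. Abhyankar and W. J. Heinzer, Existence of dicritical divisors revisited, arXiv:1508.06015.

\bibitem{AL} S. S. Abhyankar and I. Luengo, Algebraic theory of dicritical divisors, Amer. J. Math. 133 (2011), 1713--1732.

\bibitem{APZ} V. Alexandru, N. Popescu and A. Zaharescu, A theorem of characterization of residual transcendental extensions of a valuation, J. Math. Kyoto Univ. 28 (1988), 579--592.

\bibitem{ALM} E. Artal Bartolo, I. Luengo and A. Melle-Hern\'andez, High-school algebra of the theory of dicritical divisors: atypical fibres for special pencils and polynomials, arXiv:1408.0743.

\bibitem{AV} E. Artal Bartolo and W. Veys, Dicritical divisors and hypercurvettes, arXiv:2505.24648.

\bibitem{CM} V. Cossart and M. Matusinski, Dicritical divisors after S. S. Abhyankar and I. Luengo, arXiv:1103.0707.

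\bibitem{CDK} S. D. Cutkosky, K. Dalili and O. Kashcheyeva, Growth of rank 1 valuation semigroups, arXiv:0809.3507.

\bibitem{CT} S. D. Cutkosky and B. Teissier, Semigroups of valuations on local rings, arXiv:0708.0019.

\bibitem{CV} S. D. Cutkosky and Pham An Vinh, Valuation semigroups of two dimensional local rings, arXiv:1105.1448.

\bibitem{De} M. Demazure, Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona, Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 507--588.

\bibitem{DHM} H. Derksen, O. Hadas and L. Makar-Limanov, Newton polytopes of invariants of additive group actions, J. Pure Appl. Algebra 156 (2001), 187--197.

\bibitem{HS} W. Heinzer and D. Shannon, Abhyankar's work on dicritical divisors, arXiv:1707.06733.

\bibitem{J} Z. Jelonek, The set of points at which a polynomial map is not proper, Ann. Polon. Math. 58 (1993), 259--266.

\bibitem{Ka} O. Kashcheyeva, Constructing examples of semigroups of valuations, arXiv:1507.04669.

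\bibitem{ML} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{Mat} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{O} J. Ohm, The ruled residue theorem for simple transcendental extensions of valued fields, Proc. Amer. Math. Soc. 89 (1983), 16--18.

\bibitem{Sp} M. Spivakovsky, Valuations in function fields of surfaces, Amer. J. Math. 112 (1990), 107--156.

\end{thebibliography}

\end{document}
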